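# A short proof that the standard representations of the stable limit DAHA are faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion and Wu proved that the stable limit double affine Hecke algebra acts faithfully on almost symmetric functions. We give a short, elementary proof. We write each word of a natural spanning set as a $q$-difference operator in finitely many variables, and show that the word can be read off from one coefficient of that operator.

## 1. Introduction

### The theorem

Let $K=\mathbb Q(q,t)$. The *stable limit DAHA* $\mathcal H^+$ is the $K$-algebra generated by $T_i,X_i,Y_i$ ($i\ge1$) with relations

$$(T_i-1)(T_i+t)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\tag{1}$$

$$T_iX_{i+1}T_i=tX_i,\qquad T_iY_iT_i=tY_{i+1},\qquad T_iX_j=X_jT_i,\ \ T_iY_j=Y_jT_i\quad(j\ne i,i+1),\tag{2}$$

$$X_iX_j=X_jX_i,\qquad Y_iY_j=Y_jY_i,\qquad Y_1T_1X_1=X_2Y_1T_1.\tag{3}$$

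Throughout, $h=t-1$, so that $tT_i^{-1}=T_i+h$. Permutations act on variables by $w(x_i)=x_{w(i)}$. We write $s_{ij}$ for the transposition of $i$ and $j$, and $s_i=s_{i,i+1}$.

The usual rank $N$ operators on $K(x_1,\dots,x_N)$ are

$$T_i=s_i-\frac{h\,x_i}{x_i-x_{i+1}}(1-s_i),\qquad X_j=x_j,\tag{4}$$

$$Y_1^{(N)}=t^N\gamma_N T_{N-1}^{-1}\cdots T_1^{-1},\qquad Y_{j+1}^{(N)}=t^{-1}T_jY_j^{(N)}T_j,\tag{5}$$

where $\gamma_Nf=f(x_2,\dots,x_N,qx_1)$. They preserve $P_N=K[x_1,\dots,x_N]$.

Let $P^+_{\rm as}$ be the space of formal series of bounded degree in $x_1,x_2,\dots$ that are fixed by all but finitely many $s_i$. Let $\Pi_N$ set $x_i=0$ for all $i>N$. The *standard representation* of $\mathcal H^+$ on $P^+_{\rm as}$ was constructed in [IW1, §6]. In it, $T_i$ and $X_i$ act by (4), and

$$Y_1f=\lim_N\ \mathrm{pr}_1\,Y_1^{(N)}\,\Pi_Nf.\tag{6}$$

Here $\mathrm{pr}_1$ deletes the monomials not divisible by $x_1$. The limit is a $t$-adic extension of the inverse limit. We use only the following property, which is built into its definition: if $\Pi_{N-1}f_N=f_{N-1}$ for all $N>r$, then $\Pi_N(\lim_n f_n)=f_N$ for all $N\ge r$.

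There is also a companion algebra $\mathcal H^-$ with a standard representation on a space $P^-_{\rm as}$. We recall it in §5.

**Theorem** (Ion–Wu [IW2]). *The standard representations of $\mathcal H^+$ and $\mathcal H^-$ are faithful. Thus the algebra generated by the limit operators on $P^\pm_{\rm as}$ is isomorphic to $\mathcal H^\pm$.*

### Previous work

The theorem was predicted in [IW1] and proved in [IW2, §§7–8]. I know of no other proof. Ion and Wu construct a PBW basis of $\mathcal H^+$, map it to a DAHA of large finite rank, and expand the images in the PBW basis $X^\mu Y^\nu T_w$ of that algebra. They then prove a triangularity theorem for certain coefficients of this expansion. This takes more than a dozen straightening identities, estimates on reflection length, and an induction over a dominance order with several cases.

### What is new

We expand in $q$-shifts and permutations, with rational functions as coefficients. The $X_j$ are then just coefficients, and nothing has to be straightened. For example, in rank $2$, with $\tau_1:x_1\mapsto qx_1$,

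$$X_1^{a_1}Y_1^{(2)}X_1^{a_2}=t\,\frac{qx_1-tx_2}{qx_1-x_2}\,q^{a_2}x_1^{a_1+a_2}\,\tau_1\;+\;t\,h\,\frac{qx_1}{qx_1-x_2}\,x_1^{a_1}x_2^{a_2}\,\tau_1s_{12}.$$

The second coefficient records $a_1$ and $a_2$ in different variables, so it determines the word. The same happens in general if we provide one spare variable for each letter $Y$. The result is the explicit *diagonal* formula (12), which replaces the triangularity theorem.

Three ideas come from [IW2]: the shape of the spanning set, the restriction to multiples of $x_1\cdots x_r$, and the study of lowest-order terms at $t=1$ along cycles through spare indices. Comparing coefficients of difference operators, and the factorization (8), are classical in DAHA theory [C, M].

No result of [IW2] is used. Nor do we use the PBW theorem or the faithfulness theorem for finite rank DAHAs. Beyond the existence of the representations, we need only three textbook facts:

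- Nakayama's lemma.
- Dedekind's lemma: distinct homomorphisms from a monoid to the multiplicative group of a field are linearly independent over that field.
- The Hecke algebra of $S_r$, over any commutative ring, is spanned by the elements $T_w=T_{i_1}\cdots T_{i_l}$, where $w=s_{i_1}\cdots s_{i_l}$ is a fixed reduced expression of $w\in S_r$.

## 2. A spanning set

Fix $r\ge1$. A *word* is a product of the letters $T_1,\dots,T_{r-1}$, $X_1,\dots,X_r$, $Y_1,\dots,Y_r$. A *normal word* is one of the form

$$W(J,w,a)=X_1^{a_1}\cdots X_r^{a_r}\,\bigl(Y_{j_1}X_{j_1}^{a_{r+1}}\bigr)\cdots\bigl(Y_{j_m}X_{j_m}^{a_{r+m}}\bigr)\,T_w,$$

where $m\ge0$, $J=(j_1\le\dots\le j_m)$ has entries in $\{1,\dots,r\}$, $w\in S_r$, and $a\in\mathbb Z_{\ge0}^{r+m}$.

**Lemma 1.** *In $\mathcal H^+$, every word is a linear combination of normal words.*

*Proof.* Let $O\subset K$ be the localization of $\mathbb Q(q)[t]$ at the prime $(h)$. Let $A_d\subset\mathcal H^+$ be the $O$-span of the words with exactly $d$ letters of type $X$ or $Y$. The relations are homogeneous, so $A=\bigoplus_d A_d$ is a graded ring. Since $A_0$ is spanned by the $T_w$, each $A_d$ is a finitely generated $O$-module. By Nakayama's lemma it suffices to show that the normal words span $A/hA$.

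In $A/hA$ we have $t=1$. By (1) and (2), the $T_i$ then satisfy the Coxeter relations of $S_r$, and conjugation by them permutes the $X_j$ and the $Y_j$ in the natural way. For $r\ge2$, the last relation in (3) becomes $Y_1X_2=X_2Y_1$. Conjugating it gives $Y_iX_j=X_jY_i$ for all $i\ne j$.

So letters $X,Y$ with different indices commute, and every word equals some $v_1\cdots v_rT_w$, where $v_j$ is a word in $X_j,Y_j$. Moving the initial power of $X_j$ in each $v_j$ to the front gives a normal word. ∎

## 3. Reduction to finite rank

Let $H$ be a formal $K$-linear combination of words, and let $N\ge r$. Write $H^{(N)}$ for the operator obtained by substituting (4) and (5) for the letters. Put $e=x_1\cdots x_r$.

**Lemma 2.** *If $H$ acts as zero on $P^+_{\rm as}$, then $H^{(N)}$ annihilates $eP_N$ for every $N\ge r$.*

*Proof.* We have $\Pi_N(eP^+_{\rm as})=eP_N$. It therefore suffices to show that each letter $Z$ preserves $eP^+_{\rm as}$ and satisfies $\Pi_NZ=Z^{(N)}\Pi_N$ on it. This is clear for the $X_j$ and for $T_1,\dots,T_{r-1}$, which commute with $e$. Since $Y_{j+1}=t^{-1}T_jY_jT_j$, only $Y_1$ remains.

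From $tT_i^{-1}x_i=x_{i+1}T_i$ and $\gamma_N(x_1\cdots x_{r-1}x_N)=qe$, we get the operator identity

$$Y_1^{(N)}e=qt^r\,e\,\gamma_N\,(T_{N-1}\cdots T_r)(T_{r-1}^{-1}\cdots T_1^{-1}).\tag{7}$$

Thus $Y_1^{(N)}$ preserves $eP_N$, on which $\mathrm{pr}_1$ is the identity.

Let $N>r$ and $p\in P_N$. By (4), $T_{N-1}p$ and $s_{N-1}p$ agree at $x_{N-1}=0$. Hence

$$\Pi_{N-1}\gamma_NT_{N-1}p=(T_{N-1}p)(x_2,\dots,x_{N-1},0,qx_1)=p(x_2,\dots,x_{N-1},qx_1,0)=\gamma_{N-1}\Pi_{N-1}p.$$

The other factors on the right of (7) commute with $\Pi_{N-1}$. So for $f\in eP^+_{\rm as}$, the polynomials $f_N=Y_1^{(N)}\Pi_Nf\in eP_N$ satisfy $\Pi_{N-1}f_N=f_{N-1}$ for $N>r$. By (6), $\Pi_NY_1f=f_N$ for all $N\ge r$. In particular, $Y_1f$ is divisible by $e$. ∎

Let $\tau_j$ be the automorphism of $K(x_1,\dots,x_N)$ that multiplies $x_j$ by $q$ and fixes the other variables. Let $G$ be the group generated by $S_N$ and the $\tau_j$. It contains $\gamma_N=\tau_1s_1\cdots s_{N-1}$. Every $H^{(N)}$ is therefore a finite sum

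$$D=\sum_{g\in G}D_g\,g,\qquad D_g\in K(x_1,\dots,x_N).$$

We need two observations about such sums.

**(a)** *If $D$ annihilates $eP_N$, then every $D_g$ is zero.* Indeed, $\sum_gD_g\,g(e)\,g$ vanishes on all monomials, and distinct $g$ give distinct characters of the monoid of monomials. Now apply Dedekind's lemma. In particular, the coefficients $D_g$ are uniquely determined by $D$.

**(b)** Define the homomorphism $\deg:G\to\mathbb Z$ by $g(x_1\cdots x_N)=q^{\deg g}x_1\cdots x_N$. By (4) and (5), *the operator of a word with $m$ letters $Y$ involves only elements $g$ of degree $m$.*

## 4. Reading a word from one coefficient

**Proposition 3.** *Let $m\ge0$ and $N=r+m$. The operators $W(J,w,a)^{(N)}$, with $J$ of length $m$, are linearly independent over $K$.*

*Proof.* Call the $m$ indices $r+1,\dots,N$ *spare*.

**Step 1: leading terms.** For $i\ne j$ put

$$\sigma_{ji}=\frac{h\,x_j}{x_j-x_i}\,s_{ji},\qquad R_{ji}=1-\frac{h\,x_i}{x_j-x_i}+\sigma_{ji}.$$

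By (4), $tT_i^{-1}=T_i+h=s_iR_{i,i+1}$. Substitute this and $\gamma_N=\tau_1s_1\cdots s_{N-1}$ into (5). Since $s_1\cdots s_{i-1}R_{i,i+1}=R_{1,i+1}s_1\cdots s_{i-1}$, we obtain

$$Y_1^{(N)}=t\,\tau_1R_{1N}R_{1,N-1}\cdots R_{12}.\tag{8}$$

Let $\nu(g)$ be the number of spare indices moved by the permutation underlying $g\in G$. Put $L=\mathbb Q(q,x_1,\dots,x_N)$. Since $\nu(gg')\le\nu(g)+\nu(g')$, the set

$$B=\bigoplus_{g\in G}h^{\nu(g)}L[t^{\pm1}]\,g$$

is a ring. Write $\equiv$ for congruence modulo its two-sided ideal $hB$.

The ring $B$ contains $S_r$, the $\tau_j$, the operators $T_1,\dots,T_{r-1}$, and all the $R_{1i}$. We have $R_{1i}\equiv1$ for $i\le r$, and $R_{1i}\equiv1+\sigma_{1i}$ for $i$ spare. It follows that

$$T_i\equiv s_i\quad(i<r),\qquad Y_j^{(N)}\equiv\tau_j(1+\sigma_{jN})\cdots(1+\sigma_{j,r+1})\quad(j\le r).\tag{9}$$

The first congruence comes from (4). The second comes from (8) for $j=1$, and then from $Y_{j+1}^{(N)}\equiv s_jY_j^{(N)}s_j$.

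**Step 2: unique factorization.** Call a formal product $u_1\cdots u_rw$ *admissible* if

- $w\in S_r$;
- each $u_j$ is a string of symbols $\tau_j$ and $s_{ji}$ with $i$ spare;
- no spare index occurs twice in the whole product.

We claim that *an admissible product is determined by its value $g\in G$.*

Fix $j\le r$ and write $u_j=\tau_j^{k_0}s_{ji_1}\tau_j^{k_1}\cdots s_{ji_n}\tau_j^{k_n}$. Put $i_0=j$ and $i_{n+1}=w^{-1}(j)$. The other strings $u_l$ fix $x_{i_0},\dots,x_{i_n}$, so

$$g^{-1}(x_{i_p})=q^{-k_p}x_{i_{p+1}}\qquad(0\le p\le n).\tag{10}$$

Start at $x_j$ and apply $g^{-1}$ repeatedly, until the index first returns to $\{1,\dots,r\}$. By (10), this reveals $i_1,\dots,i_n$, the exponents $k_0,\dots,k_n$, and $w^{-1}(j)$. The claim follows.

**Step 3: the coefficient.** For $J$ of length $m$ and $w\in S_r$, consider the admissible product

$$g_{J,w}=(\tau_{j_1}s_{j_1,r+1})\cdots(\tau_{j_m}s_{j_m,r+m})\,w.\tag{11}$$

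By (10) it moves all $m$ spare indices. Hence

$$\lambda_{J,w}:B\to L,\qquad \lambda_{J,w}(D)=\bigl(h^{-m}D_{g_{J,w}}\bigr)\big|_{t=1}$$

is well defined and vanishes on $hB$. We claim that

$$\lambda_{J,w}\bigl(W(J',w',a)^{(N)}\bigr)=\begin{cases}c_J\,x_1^{a_1}\cdots x_N^{a_N}&\text{if }(J',w')=(J,w),\\[2pt]0&\text{otherwise,}\end{cases}\tag{12}$$

where $c_J\in L$ is nonzero and independent of $a$.

Since $\lambda_{J,w}$ vanishes on $hB$, we may substitute (9) into $W(J',w',a)$ and multiply out. In each resulting term, the $p$-th letter $Y$ contributes $\tau_{j'_p}$ followed by some factors $\sigma_{j'_p,i}$. Each factor $\sigma$ carries one power of $h$ and involves one spare index.

Consider a term on which $\lambda_{J,w}$ is nonzero. Counting powers of $h$, it has at most $m$ factors $\sigma$. It also involves all $m$ spare indices, because $g_{J,w}$ moves them all. So each spare index occurs exactly once, and the underlying product of group elements is admissible.

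By Step 2, this product agrees with (11) symbol for symbol. Thus $(J',w')=(J,w)$, and the term is

$$x_1^{a_1}\cdots x_r^{a_r}\,\bigl(\tau_{j_1}\sigma_{j_1,r+1}\,x_{j_1}^{a_{r+1}}\bigr)\cdots\bigl(\tau_{j_m}\sigma_{j_m,r+m}\,x_{j_m}^{a_{r+m}}\bigr)\,w.$$

Now $\sigma_{j_p,r+p}\,x_{j_p}=x_{r+p}\,\sigma_{j_p,r+p}$, and $x_{r+p}$ commutes with everything further to the left. The term therefore equals

$$x_1^{a_1}\cdots x_N^{a_N}\,(\tau_{j_1}\sigma_{j_1,r+1})\cdots(\tau_{j_m}\sigma_{j_m,r+m})\,w=x_1^{a_1}\cdots x_N^{a_N}\,h^mc_J\,g_{J,w}.$$

Here $c_J$ is a product of $G$-translates of the functions $x_j/(x_j-x_i)$, so it is nonzero. This proves (12).

Finally, suppose that $\sum b_{J,w,a}W(J,w,a)^{(N)}=0$ is a nontrivial relation. Rescale it so that the $b_{J,w,a}$ lie in $\mathbb Q(q)[t]$ and do not all vanish at $t=1$. Applying $\lambda_{J,w}$ and dividing by $c_J$ gives

$$\sum_ab_{J,w,a}(1)\,x_1^{a_1}\cdots x_N^{a_N}=0$$

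for every $(J,w)$. So all $b_{J,w,a}(1)$ vanish, a contradiction. ∎

## 5. Proof of the theorem

### The representation on $P^+_{\rm as}$

Suppose that $H\in\mathcal H^+$ acts as zero. Choose $r$ so large that $H$ is a linear combination of words. By Lemma 1, $H=\sum_nH_n$, where $H_n$ is a linear combination of normal words with $n$ letters $Y$.

Fix $m$ and take $N=r+m$. By Lemma 2 and (a), $\sum_nH_n^{(N)}=0$. By (b), $H_m^{(N)}=0$. By Proposition 3, every coefficient of $H_m$ is zero. Since $m$ was arbitrary, $H=0$. ∎

### The representation on $P^-_{\rm as}$

The algebra $\mathcal H^-$ has generators $T_i,X_i^{-1},Y_i^{-1}$. Its relations are (1) and the relations obtained by formally inverting both sides of (2) and (3). The space $P^-_{\rm as}$ is defined like $P^+_{\rm as}$, in the variables $x_i^{-1}$. The generators act as the ordinary inverse limits of the operators $T_i$, $x_j^{-1}$ and $t^N(Y_j^{(N)})^{-1}$ on $K[x_1^{-1},\dots,x_N^{-1}]$; see [K] and [IW1, §5].

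Replace $X_j,Y_j$ by $X_j^{-1},Y_j^{-1}$ in the definitions of words and normal words. Lemma 1 holds with the same proof, because the last relation at $t=1$ says that $Y_1^{-1}$ and $X_2^{-1}$ commute. Lemma 2, with $K[x_1^{-1},\dots,x_N^{-1}]$ in place of $eP_N$, is immediate from the inverse limit. Observation (a) holds for this space too, and (b) holds with degree $-m$.

It remains to check Proposition 3. From $tR_{i,i+1}^{-1}=T_is_i$ we get

$$tR_{ji}^{-1}=1+\frac{h\,x_j}{x_j-x_i}-\sigma_{ji}.$$

So the $R_{1i}^{-1}$ lie in $B$, and inverting (8) gives, as in Step 1,

$$t^N(Y_j^{(N)})^{-1}\equiv(1-\sigma_{j,r+1})\cdots(1-\sigma_{jN})\,\tau_j^{-1}.$$

Step 2 holds with $\tau_j^{-1}$ in place of $\tau_j$. In Step 3, take

$$g_{J,w}=(s_{j_1,r+1}\tau_{j_1}^{-1})\cdots(s_{j_m,r+m}\tau_{j_m}^{-1})\,w.$$

The same count leaves one term if $(J',w')=(J,w)$, and none otherwise. Since $\sigma_{ji}\tau_j^{-1}x_j^{-1}=qx_i^{-1}\sigma_{ji}\tau_j^{-1}$, formula (12) holds with a new nonzero $c_J$ and with the monomial

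$$q^{a_{r+1}+\dots+a_N}\,x_1^{-a_1}\cdots x_N^{-a_N}.$$

These monomials are linearly independent over $\mathbb Q(q)$. Proposition 3 and faithfulness follow as before. ∎

**Remark.** The proof shows that the normal words form a basis of the subalgebra of $\mathcal H^+$ generated by $T_1,\dots,T_{r-1}$ and $X_j,Y_j$ ($j\le r$). By the proof of Lemma 1, the words $v_1\cdots v_rT_w$ also span this subalgebra. In each degree they are as many as the normal words, so they too form a basis. This recovers the PBW theorem of [IW2, §7].

## References

[C] I. Cherednik, *Double Affine Hecke Algebras*, London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

[IW1] B. Ion and D. Wu, *The stable limit DAHA and the double Dyck path algebra*, J. Inst. Math. Jussieu 23 (2024), 379–424; arXiv:2011.12189.

[IW2] B. Ion and D. Wu, *The stable limit DAHA: the structure of the standard representation*, arXiv:2504.03113 (2025).

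[K] F. Knop, *Composition Kostka functions*, in: Algebraic Groups and Homogeneous Spaces, Tata Institute of Fundamental Research, Mumbai, 2007, 321–352.

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.
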